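# Local Energy Decay for Axisymmetric Waves on Spacetimes with Several Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we prove a resolvent estimate with logarithmic loss, integrated local energy decay, and a polynomial decay rate for axisymmetric waves outside any number of black holes placed on an axis. No smallness, separation or pressure condition is imposed. The estimates hold for every azimuthal mode on every collinear Majumdar–Papapetrou spacetime (see Section 3). We then show, by a maximum principle for harmonic maps, that the Einstein–Maxwell equations force trapped light rays of zero angular momentum to be hyperbolic. This extends the estimates to axisymmetric waves on rotating and charged configurations with several horizons (see Section 4).

## 1. Introduction and Main Result

This paper concerns the decay of scalar waves outside several black holes in equilibrium. For one subextremal Kerr black hole, integrated local energy decay is known for all solutions [10]. For two black holes it can fail: Tang and Tao [22] constructed exponentially accurate quasimodes on certain Majumdar–Papapetrou binaries. Their modes have large angular momentum about the axis. This leaves the question of what happens when the angular momentum is fixed, and in particular whether axisymmetric waves decay as they do outside a single black hole.

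We show that they satisfy a local energy estimate with only a logarithmic loss of regularity. First we prove this for a class of wave equations on $\mathbb R^3$ whose meridian plane is negatively curved. Next we apply it to Majumdar–Papapetrou spacetimes with arbitrary masses and positions on an axis. Finally we prove that the curvature condition follows from the field equations. To our knowledge these are the first such estimates, and the first polynomial decay rates, on stationary solutions with more than one horizon.

Let $(\rho,\phi,z)$ be cylindrical coordinates in $\mathbb R^3$, and put $\Delta_2=\partial_\rho^2+\partial_z^2$. Let $H$ be a nonempty finite union of disjoint points and closed segments of the $z$-axis, and let $\Omega=\mathbb R^3\setminus H$. Given a smooth, positive, axisymmetric function $W$ on $\Omega$, we study

$$
(\partial_t^2+L)u=F,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),\qquad L=-W^{-1}\Delta. \tag{1.1}
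$$

We call $g=W|dx|^2$ the optical metric. We write $O_2(r^k)$ for a function whose derivatives of order $j\le2$ are $O(r^{k-j})$. We make two assumptions, in which the constants $c>0$ and $c'\in\mathbb R$ may depend on the end.

**Hypothesis E (ends).**

(i) As $r=|x|\to\infty$, $W=1+c'/r+O_2(r^{-2})$.

(ii) At each isolated point $p$ of $H$, as $r=|x-p|\to0$, $W=cr^{-4}(1+c'r+O_2(r^2))$.

(iii) Near each segment $\{|z-z_0|\le d\}$ of $H$, set $\rho=d\sinh\xi\sin\theta$ and $z=z_0+d\cosh\xi\cos\theta$. Then
$$
W(d\rho^2+dz^2)=\frac{c+b\sinh^2\xi}{\sinh^2\xi}\,(d\xi^2+d\theta^2),
$$
where $b(\xi,\theta)$ is $C^2$ up to $\xi=0$, for $0\le\theta\le\pi$.

**Hypothesis C (curvature).** $\Delta_2\log W>0$ for $\rho>0$.

**Remark 1.1.** The three cases of Hypothesis E describe spatial infinity, an extremal horizon and a nondegenerate horizon. Hypothesis C says that the meridian half-plane has negative Gauss curvature in the optical metric. It allows chaotic trapping; see [21] for the Cantor set of trapped rays in a binary.

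Results that allow arbitrary trapping give exponential resolvent bounds and logarithmic decay [5, 18]. For axisymmetric waves on a single extremal Kerr black hole, see [2]. For hyperbolic trapping, Ikawa [16] and Nonnenmacher–Zworski [19] obtained polynomial bounds under a pressure condition. In dimension two this condition was removed by Bourgain–Dyatlov [3], Vacossin [24, 25] and Tao [23], using the fractal uncertainty principle; see also [12]. These theorems do not apply directly to (1.1). The reduced operator is singular on the axis, which the trapped rays cross, and the ends are not all of one type.

**Definition 1.2.** Norms without a subscript are taken in $L^2(\Omega,W\,dx)$, and $\nabla$ is the gradient of $g$. Let $\mathcal H_m$ be the subspace of functions of the form $e^{im\phi}u(\rho,z)$. We call $m\in\mathbb Z$ *admissible* if $m=0$ or if $H$ is a finite set. We fix a smooth axisymmetric weight $s\ge1$ comparable to $1+\operatorname{dist}_g(\cdot,o)$, where $o\in\Omega$, and put $\Omega_R=\{s\le R\}$. We write $\ell(\lambda)=\log(2+|\lambda|)$.

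Under Hypothesis E the metric $g$ is complete, so $L$ is essentially self-adjoint on $C_0^\infty(\Omega)$. Set $\mathcal R(\lambda)=(L-\lambda^2)^{-1}$ for $\operatorname{Im}\lambda>0$. Our main estimate is the following.

**Theorem 1.3.** *Assume Hypotheses E and C, and let $m$ be admissible. Then for all $\operatorname{Im}\lambda>0$ and $F\in\mathcal H_m$,*

$$
\|s^{-1}\nabla\mathcal R(\lambda)F\|+\langle\lambda\rangle\|s^{-1}\mathcal R(\lambda)F\|\le C_m\,\ell(\lambda)\,\|sF\|. \tag{1.2}
$$

The theorem has two consequences for the wave equation. Both are stated under its hypotheses.

**Corollary 1.4.** *Let $u$ solve (1.1), where $u_0,u_1\in C_0^\infty(\Omega)$ and $F\in C_0^\infty((0,\infty)\times\Omega)$ have azimuthal number $m$. Then*

$$
\begin{aligned}
\int_0^\infty\|s^{-1}(u,\partial_tu,\nabla u)\|^2dt\lesssim{}&\|\ell(L)^{1/2}(1+L)^{1/2}u_0\|^2+\|\ell(L)^{1/2}u_1\|^2+\|su_1\|^2\\
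&+\int_{\mathbb R}\|s\,\ell(D_t)F\|^2dt .
\end{aligned}
$$

*Proof.* For zero data, apply Plancherel's theorem on the line $\operatorname{Im}\lambda=\tau$, use (1.2), and let $\tau\to0$.

Now let $F=0$. Taking $\lambda=i\tau\to0$ in (1.2) gives, on $\mathcal H_m$,
$$
\|s^{-1}f\|\lesssim\|\nabla f\|,\qquad \|L^{-1/2}f\|\lesssim\|sf\|.
$$
By Stone's formula and (1.2), the spectral density of $\sqrt L$, multiplied on both sides by $s^{-1}$, is $O(\lambda\ell(\lambda)/\langle\lambda\rangle)$. Apply Kato's smoothing theorem [20, §XIII.7] on dyadic spectral intervals. The pieces are orthogonal in $L^2_t$, so
$$
\int_{\mathbb R}\|s^{-1}e^{it\sqrt L}f\|^2dt\lesssim\|\ell(L)^{1/2}f\|^2 .
$$
This bounds $u$ and $\partial_tu$. To bound $\nabla u$, multiply the equation by $s^{-2}\bar u$ and integrate by parts. The boundary terms in time are controlled by the conserved energy, through the first inequality above. ∎

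**Corollary 1.5.** *Let $u$ be as in Corollary 1.4, with $F=0$. For every $\varepsilon>0$, every $R$ and every multi-index $\alpha$,*
$$
\sup_{x\in\Omega_R}|\partial_{t,x}^\alpha u(t,x)|\le Ct^{-1+\varepsilon},\qquad t\ge1 .
$$
*The constant depends on the data only through their support and finitely many derivatives.*

We prove this at the end of Section 2. We do not claim that the rate is optimal. All our estimates concern data on $\{t=0\}$, and the weights degenerate at the horizons.

## 2. Proof of Theorem 1.3

We first treat the ends by multipliers, which also settles bounded frequencies. We then study the trapped set and reduce the high frequency estimate to a one-dimensional open quantum map. The first lemma puts the three kinds of ends in the same form.

**Lemma 2.1.** *The weight $s$ can be chosen so that, for some $s_0$, each component of $\{s\ge s_0\}$ is a cylinder $[s_0,\infty)\times S^2_\omega$ on which, for $u\in\mathcal H_m$,*
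$$
W\,dx=a^2(1+w)\,ds\,d\omega,\qquad |\nabla u|^2W\,dx=a^2\big(|\partial_su|^2+f|\nabla_\omega u|^2\big)ds\,d\omega .
$$
*Here $a$ and $f$ are positive functions of $s$. With $q=a''/a$ and primes denoting $\partial_s$,*

$$
a'/a=O(s^{-1}),\quad q=O(s^{-3}),\quad w=O(s^{-2}),\quad w'=O(s^{-3}),\quad \limsup_{s\to\infty}sf'/f\le-2. \tag{2.1}
$$

*Proof.* In cases (i) and (ii) write $W=W_0(r)(1+w)$, with $W_0=1+c'/r$ or $W_0=cr^{-4}(1+c'r)$. Take
$$
ds=\pm W_0^{1/2}dr,\qquad a^2=r^2W_0^{1/2},\qquad f=(r^2W_0)^{-1}.
$$
Then $s\sim r$ in case (i) and $s\sim\sqrt c/r$ in case (ii), and (2.1) follows by differentiation.

In case (iii) we have $m=0$. Take
$$
ds=-\sqrt c\,d\xi/\sinh\xi,\qquad a^2=d\sqrt c,\qquad f=c^{-1}\sinh^2\xi,\qquad w=bf .
$$
Then $f$, $w$ and $w'$ decay exponentially, and $f'/f$ has a negative limit. ∎

We enlarge $s_0$ so that $sf'\le-\frac32f$ and $|w|+s|w'|\le\frac1{10}$ in the ends.

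Write $\lambda=\sigma+i\tau$ with $\tau>0$, and set
$$
u=\mathcal R(\lambda)F,\qquad Y=\|sF\|,\qquad Z=\|s^{-1}u\|.
$$
By density we may take $F$ compactly supported. Then $u$ and $\nabla u$ decay exponentially in the $L^2$ sense, so no boundary terms at infinity will appear.

We have $\|\nabla u\|^2-\lambda^2\|u\|^2=\langle F,u\rangle$ and $\operatorname{dist}(\lambda^2,[0,\infty))\ge\tau|\lambda|$. Hence

$$
\tau|\lambda|\,\|u\|^2\le YZ,\qquad|\operatorname{Im}\lambda^2|\,\|u\|^2\le YZ. \tag{2.2}
$$

Pairing the equation with $s^{-2}u$ gives

$$
\|s^{-1}\nabla u\|\lesssim\langle\lambda\rangle Z+Y. \tag{2.3}
$$

So it is enough to prove $\langle\lambda\rangle Z\lesssim\ell(\lambda)Y$.

In each end, $v=au$ solves

$$
v''+f\Delta_\omega v-qv+\lambda^2(1+w)v=-G,\qquad G=a(1+w)F. \tag{2.4}
$$

Norms of $v$ and $G$ are taken in $L^2(ds\,d\omega)$. Put $Dv=v'-i\lambda v$. For $s_1\ge s_0$, let $\zeta(s)$ vanish for $s\le s_1$ and equal $1$ for $s\ge s_1+1$, and let $\tilde v=\zeta v$. The next lemma is a fixed-frequency form of the $r^p$ estimate of Dafermos and Rodnianski [9].

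**Lemma 2.2.** *Let $0\le\delta<\frac12$, and let $s_1$ be large. With an implicit constant independent of $s_1$,*

$$
\|s^\delta D\tilde v\|\lesssim\|s^{1+\delta}G\|+|\lambda|^2\|s^{\delta-1}\tilde v\|+\|s^{\delta-2}\tilde v\|+C(s_1)\|u\|_{H^1(\Omega_{s_1+1})}. \tag{2.5}
$$

*Moreover,*

$$
\|s^{-1}\tilde v\|\le2\|D\tilde v\|, \tag{2.6}
$$

$$
\sigma^2\|v(s)\|_{L^2_\omega}^2\le\|Dv(s)\|_{L^2_\omega}^2+4|\sigma|YZ,\qquad s\ge s_0. \tag{2.7}
$$

*Proof.* By (2.4),
$$
(\partial_s+i\lambda)D\tilde v+f\Delta_\omega\tilde v=-\tilde G,\qquad \tilde G=\zeta G+(\lambda^2w-q)\tilde v-2\zeta'v'-\zeta''v .
$$
Let $k=1+2\delta$. Multiply by $s^k\overline{D\tilde v}$, take real parts and integrate:
$$
\iint\Big(\tfrac k2s^{k-1}+\tau s^k\Big)|D\tilde v|^2+\Big(\tau s^kf-\tfrac12(s^kf)'\Big)|\nabla_\omega\tilde v|^2=\operatorname{Re}\iint s^k\tilde G\,\overline{D\tilde v}.
$$
Since $k<2$, (2.1) gives $(s^kf)'\le0$ for large $s$. Thus $\|s^\delta D\tilde v\|\le2\|s^{1+\delta}\tilde G\|$, and (2.5) follows.

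Because $\tau>0$, we have $\partial_s\|\tilde v(s)\|_{L^2_\omega}\le\|D\tilde v(s)\|_{L^2_\omega}$. Hardy's inequality then gives (2.6).

Finally, let $j(s)=\operatorname{Im}\int v'\bar v\,d\omega$. Integrating $j'$ from $s$ to $\infty$ and using (2.4) and (2.2), we get $|j|\le2YZ$. Now (2.7) follows from
$$
\|Dv\|_{L^2_\omega}^2=\|v'+\tau v\|^2_{L^2_\omega}+\sigma^2\|v\|^2_{L^2_\omega}-2\sigma j .\qquad∎
$$

This is enough to handle bounded frequencies, including zero.

**Proposition 2.3.** *For every $\lambda_1$ there is $C$ such that $Z\le CY$ whenever $|\lambda|\le\lambda_1$.*

*Proof.* By (2.7) and (2.2),
$$
|\lambda|\,\|s^{-1}\tilde v\|\le s_1^{-1}\|D\tilde v\|+C(\lambda_1,s_1)\big((YZ)^{1/2}+\|u\|_{L^2(\Omega_{s_1+1})}\big).
$$
By (2.6), $\|s^{-2}\tilde v\|\le2s_1^{-1}\|D\tilde v\|$. Insert these in (2.5) with $\delta=0$, and take $s_1\gg1+\lambda_1$. Summing over the ends and using (2.6) again, we obtain

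$$
Z+\sum_{\text{ends}}\|D\tilde v\|\lesssim Y+\|u\|_{H^1(\Omega_{s_1+1})}. \tag{2.8}
$$

Suppose the proposition fails. Then there are $\lambda_n\to\lambda_0$ and solutions $u_n$ with $Z_n=1$ and $Y_n\to0$. By (2.2), $\lambda_0$ is real. By elliptic regularity, a subsequence converges in $H^1_{\rm loc}$ to a solution of $Lu=\lambda_0^2u$. By (2.8) we have $u\ne0$, $s^{-1}u\in L^2$, and $v'-i\lambda_0v\in L^2$ in each end.

If $\lambda_0\ne0$, the limit of (2.7) shows that $u\in L^2$. We use the Kato–Agmon–Simon theorem ([1]; see also [20, Theorem XIII.58]). It states that an $L^2$ solution of $(-\Delta+V_1+V_2)u=\lambda_0^2u$ near infinity vanishes for large $r$, provided the potentials are real and $rV_1$, $V_2$ and $r\partial_rV_2$ tend to zero. By Hypothesis E(i) it applies to $\Delta u+\lambda_0^2Wu=0$. Unique continuation gives $u=0$.

If $\lambda_0=0$, let $\zeta_R(s)$ be a cutoff at scale $R$. Then
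$$
\|\zeta_R\nabla u\|\le2\|u\nabla\zeta_R\|\lesssim\|s^{-1}u\|_{L^2(s\ge R)}\to0 .
$$
So $u$ is constant. Since $s^{-1}u\in L^2$ near spatial infinity, $u=0$. Both cases are contradictions. ∎

For large $|\lambda|$ and $\tau\le1$, write $\lambda^2=h^{-2}+i\beta$. Then $|\beta|\lesssim\tau/h$. A Morawetz multiplier controls the ends without loss.

**Lemma 2.4.** *There is $R>s_0$ such that, for small $h$,*

$$
\int_{s\ge R}s^{-2}\big(|\nabla u|^2+h^{-2}|u|^2\big)W\,dx\lesssim Y^2+h^{-1}YZ+Z^2. \tag{2.9}
$$

*Proof.* Write (2.4) as $v''+f\Delta_\omega v+h^{-2}(1+w)v=-G_1$, where $G_1=G-qv+i\beta(1+w)v$. For functions $\varphi(s)$ and $\psi(s)$ vanishing near $s_0$, integration by parts gives
$$
\begin{aligned}
\operatorname{Re}\iint G_1\overline{(\varphi v'+\psi v)}=\iint&\Big(\tfrac12\varphi'+\psi\Big)|v'|^2+\Big(\psi f-\tfrac12(\varphi f)'\Big)|\nabla_\omega v|^2\\
&+h^{-2}\Big(\tfrac12(\varphi(1+w))'-\psi(1+w)\Big)|v|^2-\tfrac12\psi''|v|^2 .
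\end{aligned}
$$
Take $\varphi=e^{-1/(s-s_1)}$ for $s>s_1$, extended by zero, and $\psi=\frac12(\varphi'-s^{-2}\varphi)$. Note that $\varphi'\ge s^{-2}\varphi$. For large $s_1$, (2.1) shows that the first three terms on the right dominate a multiple of
$$
I=\iint\varphi s^{-2}\big(|v'|^2+f|\nabla_\omega v|^2+h^{-2}|v|^2\big).
$$
The last term is $O(Z^2)$.

On the left, $G$ and $qv$ contribute $O\big((Y+Z)(I^{1/2}+Z)\big)$. The remaining contribution is at most $C|\beta|\,\|u\|(\|\nabla u\|+\|u\|)$. This is $O(h^{-1}YZ)$, by (2.2) and $\|\nabla u\|^2\le h^{-2}\|u\|^2+YZ$. So (2.9) holds with $R=s_1+1$. ∎

We turn to the trapped set. Let $S$ be the intersection of $\Omega$ with a plane containing the axis. It is a complete, totally geodesic surface. Its curvature $K=-\Delta_2\log W/(2W)$ is negative off the axis, and so nonpositive everywhere.

Each geodesic of zero angular momentum is a rotation of a geodesic of $S$. Those that run along the axis are unbounded. All others meet the axis transversally, at a discrete set of times. Rotations act freely on the unit covectors of these latter geodesics. The quotient is a three-manifold whose flow is locally the geodesic flow of $S$.

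Let $\mathcal K\subset T^*\Omega$ be the set of unit covectors of zero angular momentum whose geodesics are bounded in both time directions. Let $\mathcal K_0$ be its image in the quotient.

**Lemma 2.5.** *The set $\mathcal K$ is compact and lies over $\Omega_{s_0}$. The flow is hyperbolic on $\mathcal K_0$. The intersection of $\mathcal K_0$ with any small transversal disc is totally disconnected.*

*Proof.* In an end of $S$, geodesics are reparametrized zero-energy trajectories of $p_s^2+fp_\theta^2-(1+w)$. Along these, $\dot s=2p_s$ and
$$
(sp_s)^{\displaystyle\cdot}=2p_s^2-sf'p_\theta^2+sw'\ge\tfrac32(1+w)+sw'\ge1 .
$$
So a geodesic with $s\ge s_0$ and $\dot s\ge0$ at some time escapes to infinity. This proves the first assertion. It also shows that a bounded ray starting in $\Omega_{s_0}$ stays there.

A normal Jacobi field in $S$ satisfies $y''=-Ky$, so $(yy')'=y'^2-Ky^2$. Along a trapped geodesic, $K<0$ except at discrete times. By compactness, $yy'$ increases over a unit time interval by at least $c(y(0)^2+y'(0)^2)$. The cones $\{\pm yy'\ge0\}$ are therefore strictly invariant and expanded, in forward and backward time respectively. This gives hyperbolicity.

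The universal cover $\tilde S$ is a Hadamard surface. Let $\Lambda\subset\partial_\infty\tilde S$ be the set of endpoints of lifts of trapped geodesics. We claim that $\Lambda$ contains no arc.

Otherwise, take a point over $\Omega_{s_0}$ and consider the rays from it to the arc. Each stays at bounded distance from a lift of a trapped geodesic. Its projection is thus bounded, and so lies in $\Omega_{s_0}$. Since $K\le0$, the sector formed by these rays contains arbitrarily large balls. Their projections are balls of the same radius in the complete noncompact surface $S$, and they cannot all lie in a compact set. This proves the claim.

Now lift a connected subset of $\mathcal K_0$ lying in a small transversal disc. The two endpoint maps are continuous with values in $\Lambda$, so they are constant. Two distinct geodesics with the same endpoints bound a flat strip, which is impossible because $K<0$ on a dense set. The subset therefore lies on a single orbit, and so it is a point. ∎

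We use the semiclassical calculus of [28], and the following theorem. It is [24, Proposition 4.1], in the form given in [25, Proposition 2.1].

**Theorem 2.6 (Vacossin).** *Let $\kappa$ be a smooth symplectic map between open subsets of a finite disjoint union of copies of $T^*\mathbb R$. Suppose that its maximal invariant set $\mathcal T$ is compact, hyperbolic and totally disconnected. Let $\mathcal M$ be a Fourier integral operator associated with $\kappa$ and microlocalized in a small neighborhood of $\mathcal T$. Suppose that the principal symbol of $\mathcal M^*\mathcal M$ is at most $1$, and equals $1$ near $\mathcal T$. Then there are $\gamma_0>0$ and integers $N=N(h)\lesssim|\log h|$ such that $\|\mathcal M^N\|\le h^{\gamma_0}$ for small $h$.*

The cited statement also asks that the incoming and outgoing tails be closed. This is arranged by restricting $\kappa$ to the interior of an isolating block for $\mathcal T$.

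The next lemma will be applied twice, once to the angle $\phi$ and once to the time along the flow. Its first application is what lets us pass through the axis.

**Lemma 2.7.** *Let $\mathcal W$ be a Fourier integral operator quantizing a canonical transformation in variables $(y,\theta)$ with duals $(\eta,\mu)$. Here $y\in\mathbb R^d$, and $\theta$ ranges over a circle or an interval. Suppose that, microlocally near $\{(y,\eta)=\varrho,\ \mu=0\}$, $\mathcal W$ is unitary and commutes with $hD_\theta$. Let $\kappa_0$ be the canonical transformation induced on $(y,\eta)$ at $\mu=0$. Then, for fixed $m$ and microlocally near $\varrho$,*
$$
\mathcal W(e^{im\theta}v(y))=e^{im\theta}Tv,
$$
*where $T$ is a Fourier integral operator associated with $\kappa_0$ and $T^*T=I+O(h)$.*

*Proof.* The canonical transformation preserves $\mu$ and commutes with translations in $\theta$. After a linear symplectic change of the input variables $(y,\eta)$, it has a generating function $\theta\mu+\Theta(y,\eta,\mu)$. The kernel of $\mathcal W$ is then
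$$
(2\pi h)^{-d-1}\int e^{i((\theta-\theta')\mu+\Theta(y,\eta,\mu)-y'\cdot\eta)/h}\,b(y,\eta,\mu;h)\,d\eta\,d\mu ,
$$
periodized in the case of a circle. The amplitude does not depend on $\theta$, because $\mathcal W$ commutes with $hD_\theta$. Unitarity gives $|b|^2=|\det\partial_y\partial_\eta\Theta|+O(h)$.

Applying this kernel to $e^{im\theta'}v$ sets $\mu=hm$. The function $(\Theta(y,\eta,hm)-\Theta(y,\eta,0))/h$ is real and smooth up to $h=0$, so its exponential can be absorbed in $b$. What remains is an operator with generating function $\Theta(y,\eta,0)$ and the stated amplitude. ∎

We can now estimate $u$ near the trapped set in terms of its size in the ends. The form of the estimate is modeled on [4, 11], and the reduction to a quantum map on [17].

**Proposition 2.8.** *Let $R>s_0$ and $P=h^2L-1$. For small $h$ and all $u\in H^2_{\rm loc}$ of azimuthal number $m$,*

$$
\|u\|_{L^2(\Omega_R)}\lesssim h^{-1}|\log h|\,\|Pu\|_{L^2(\Omega_{R+1})}+|\log h|^{1/2}\mathcal A, \tag{2.10}
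$$

*where $\mathcal A=\|(u,h\nabla u)\|_{L^2(\Omega_{R+1}\setminus\Omega_R)}$.*

*Proof.* Let $\chi(s)$ equal $1$ on $\Omega_R$ and be supported in the interior of $\Omega_{R+1}$. Put $\tilde u=\chi u$. By doubling a larger sublevel set of $s$, we may regard $\tilde u$ as a function on a closed manifold with a circle action, on which $P$ is self-adjoint and invariant. Put $U(t)=e^{-itP/h}$ and
$$
\mathcal E=h^{-1}\|Pu\|_{L^2(\Omega_{R+1})}+h\|\tilde u\|+h\mathcal A .
$$

We have $P\tilde u=\chi Pu+[P,\chi]u$. The last term has norm $O(h\mathcal A)$ and vanishes on $\Omega_R$. Duhamel's formula therefore gives, for bounded $t$,

$$
\tilde u=U(t)\tilde u+O(\mathcal E+\mathcal A). \tag{2.11}
$$

Microlocally near $\mathcal K$ the error in (2.11) is $O(\mathcal E)$, since the trajectories there do not meet the support of $[P,\chi]u$.

*Step 1: away from $\mathcal K$.* If $B$ is a pseudodifferential operator of order zero whose wave front set misses $\mathcal K$, then

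$$
\|B\tilde u\|\lesssim\mathcal E+\mathcal A. \tag{2.12}
$$

Off the unit cosphere bundle this follows from the ellipticity of $P$. Where the angular momentum is nonzero, it follows from the ellipticity of $hD_\phi-hm$, which annihilates $\tilde u$. Every other point outside $\mathcal K$ leaves $\Omega_R$ in positive or negative time, and there we use (2.11) and Egorov's theorem. If $\mathcal K$ is empty, this finishes the proof.

*Step 2: sections.* Let $\Pi$ be the half-plane $\{\rho>0\}$. On functions $e^{im\phi}u(\rho,z)$, the operator $P$ acts as a symmetric operator $P_m$ on $\Pi$ with principal symbol $W^{-1}(p_\rho^2+p_z^2)-1$.

Every trajectory in $\mathcal K_0$ passes over $\Pi$. Near such a point we use the normal form for operators of real principal type [28, §12.2]. It provides symplectic coordinates $(t,y;e,\eta)$, with $e$ equal to the symbol of $P_m$, and an elliptic Fourier integral operator $V$ with $VP_m=hD_tV$ microlocally. Since $P_m$ is symmetric, $VV^*$ commutes with $hD_t$. Replacing $V$ by $(VV^*)^{-1/2}V$, we may take $V$ microlocally unitary.

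By Lemma 2.5, the intersection of $\mathcal K_0$ with the disc $\{t=e=0\}$ has arbitrarily small compact open subsets. Finitely many such sets meet every trajectory of $\mathcal K_0$ within a bounded time. A trajectory meets a compact transversal set at discrete times only. So, after cutting these sets into smaller compact open pieces and shifting each piece slightly in $t$, we may assume that they are disjoint.

Call the resulting sets $\mathcal T_1,\dots,\mathcal T_J$, and put $\mathcal T=\bigcup\mathcal T_j$. We may assume that $\mathcal T_j\subset\{t=e=0\}$ in the chart of an operator $V_j$. Choose neighborhoods $\Sigma_j$ of $\mathcal T_j$ in these discs, with disjoint closures and with $\overline{\Sigma_j}\cap\mathcal K_0=\mathcal T_j$.

The first return map $\kappa$ to $\bigcup\Sigma_j$ is smooth and symplectic near $\mathcal T$. Its maximal invariant set there is $\mathcal T$, because a complete orbit of $\kappa$ gives a bounded geodesic. By Lemma 2.5, $\kappa$ satisfies the hypotheses of Theorem 2.6.

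*Step 3: the quantum map.* Write $\tilde u=e^{im\phi}u^\flat$ and $u_j=V_ju^\flat$. We include in $V_j$ a cutoff in $e$, which commutes with $hD_t$. Then $\partial_tu_j=O(\mathcal E)$ microlocally for small $|t|$ and $(y,\eta)\in\Sigma_j$.

Choose $\psi(t)$ with small support and integral $1$, and choose $a_j\in C_0^\infty(\Sigma_j)$ equal to $1$ near $\mathcal T_j$. Define
$$
\mathbf v_j=\operatorname{Op}(a_j)\int\psi(t)\,u_j(t,\cdot)\,dt\in L^2(\mathbb R),\qquad \mathbf v=(\mathbf v_1,\dots,\mathbf v_J).
$$
Then $\|\mathbf v\|\lesssim\|\tilde u\|$, and

$$
u_j=1\otimes\mathbf v_j+O(\mathcal E)\quad\text{microlocally near }\mathcal T_j. \tag{2.13}
$$

Let $\varrho\in\mathcal T_j$ return to $\kappa(\varrho)\in\mathcal T_i$ at time $t_\varrho$. The propagator $U(t_\varrho)$ is a Fourier integral operator on the smooth three-manifold, whether or not the trajectory crosses the axis. Both ends of the trajectory lie over $\Pi$. By Lemma 2.7 with $\theta=\phi$, the propagator acts on $u^\flat$ as a Fourier integral operator $U^\flat$ on $\Pi$, associated with the reduced flow.

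The operator $V_iU^\flat V_j^*$ is microlocally unitary and commutes with $hD_t$. It induces the map $\kappa$ at $e=0$. Applying Lemma 2.7 with $\theta=t$ and $m=0$, we get an operator $T_\varrho$ associated with $\kappa$. By (2.11) and (2.13),
$$
\mathbf v_i=T_\varrho\mathbf v_j+O(\mathcal E)\quad\text{microlocally near }\kappa(\varrho).
$$

Since $\mathcal T$ is totally disconnected, it can be covered by finitely many small disjoint open sets. The operators $T_\varrho$ therefore combine into one operator $T$, with $T^*T=I+O(h)$ and $\mathbf v=T\mathbf v+O(\mathcal E)$ microlocally near $\mathcal T$.

Let $B=\operatorname{Op}^w(b)$, where $0\le b\le1$ equals $1$ near $\mathcal T$ and has sufficiently small support. Set $\mathcal M=BT$. Choose a further cutoff $b_1$, equal to $1$ near $\mathcal T$ and supported in the interior of $\{b=1\}$. Put $\mathbf g=(I-\operatorname{Op}(b_1))\mathbf v$. Then $\mathbf g$ only involves $\tilde u$ microlocally away from $\mathcal K$, so (2.12) applies to it. We obtain

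$$
\mathbf v=\mathcal M\mathbf v+(I-B)\mathbf g+\mathbf r,\qquad\|\mathbf g\|\lesssim\mathcal E+\mathcal A,\qquad\|\mathbf r\|\lesssim\mathcal E. \tag{2.14}
$$

*Step 4: iteration.* Since $b^2+(1-b)^2\le1$, the sharp Gårding inequality gives
$$
\|\mathcal M^*\mathbf f\|^2+\|(I-B)\mathbf f\|^2\le(1+Ch)\|\mathbf f\|^2 .
$$
Let $N$ be as in Theorem 2.6. For $k\le N$ we get $\|\mathcal M^k\|\lesssim1$. Telescoping the inequality gives
$$
\sum_{k<N}\|(I-B)\mathcal M^{*k}\mathbf f\|^2\lesssim\|\mathbf f\|^2 .
$$
By duality and the Cauchy–Schwarz inequality, $\big\|\sum_{k<N}\mathcal M^k(I-B)\big\|\lesssim N^{1/2}$.

Iterating (2.14) $N$ times, we find
$$
\|\mathbf v\|\le h^{\gamma_0}\|\mathbf v\|+CN\mathcal E+CN^{1/2}\mathcal A .
$$
Every point of $\mathcal K$ reaches $\mathcal T$ in bounded time. So (2.11), (2.12) and (2.13) give
$$
\|\tilde u\|\lesssim\|\mathbf v\|+\mathcal E+\mathcal A\lesssim|\log h|\,\mathcal E+|\log h|^{1/2}\mathcal A .
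$$
The terms $h\|\tilde u\|$ and $h\mathcal A$ in $\mathcal E$ can be absorbed, and (2.10) follows. ∎

**Proof of Theorem 1.3.** By Proposition 2.3 we may assume that $|\lambda|$ is large. Write $\ell=\ell(\lambda)$, and fix a small $c_0>0$. If $\tau\ge c_0/\ell$, then (2.2) gives $|\lambda|Z\lesssim\ell Y$.

Suppose that $\tau<c_0/\ell$. We have $Pu=h^2(F+i\beta u)$ and $|\log h|\approx\ell$. Use (2.10) on $\Omega_R$, and use (2.9) both for $\mathcal A$ and for the region $s\ge R$. This yields
$$
Z\lesssim h\ell\,(Y+|\beta|Z)+h\ell^{1/2}\big(Y+(h^{-1}YZ)^{1/2}+Z\big).
$$
Here $h\ell|\beta|\lesssim c_0$ and $h\ell^{1/2}\to0$. Absorbing these terms gives
$$
Z\lesssim h\ell Y+(h\ell YZ)^{1/2},
$$
and hence $Z\lesssim h\ell Y$. Together with (2.3), this proves (1.2). ∎

**Proof of Corollary 1.5.** We first bound $\partial_\lambda\mathcal R=2\lambda\mathcal R^2$. Let $F$ have norm $1$ and support in a fixed compact set. Let $\tau\le1$ and $0<\delta<\frac12$.

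By (1.2), $Z\lesssim1$. By (2.5) with exponent $0$, $\|D\tilde v\|\lesssim\langle\lambda\rangle^2$. Since $s^{2\delta-2}$ is integrable, (2.7) and (2.2) give
$$
|\lambda|\,\|s^{\delta-1}\tilde v\|\lesssim\langle\lambda\rangle^2 .
$$
Insert this in (2.5). Then estimate $s^{-\delta}\tilde v$ by splitting at $s=1/\tau$, using (2.2) for $s\ge1/\tau$. We get

$$
\|s^\delta D\tilde v\|\lesssim\langle\lambda\rangle^3,\qquad\|s^{-\delta}\tilde v\|\lesssim\tau^{2\delta-1}\langle\lambda\rangle^2|\lambda|^{-1}. \tag{2.15}
$$

For two such sources, put $u^{(1)}=\mathcal R(\lambda)F_1$ and $u^{(2)}=\mathcal R(-\bar\lambda)F_2$. Then $\langle\mathcal R(\lambda)^2F_1,F_2\rangle=\langle u^{(1)},u^{(2)}\rangle$. In this inner product, the compact region and the terms containing $w$ contribute $O(Z_1Z_2)$. For the rest, let $D_1$ and $D_2$ be the operators $D$ at the frequencies $\lambda$ and $-\bar\lambda$. In each end,
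$$
2i\lambda\,\tilde v_1\overline{\tilde v_2}=(\tilde v_1\overline{\tilde v_2})'-(D_1\tilde v_1)\overline{\tilde v_2}-\tilde v_1\overline{D_2\tilde v_2}.
$$
Integrating and using (2.15), we obtain for any axisymmetric $\chi\in C_0^\infty(\Omega)$

$$
\|\chi\,\partial_\lambda\mathcal R(\lambda)\chi\|_{\mathcal H_m\to\mathcal H_m}\lesssim\tau^{2\delta-1}\langle\lambda\rangle^5|\lambda|^{-1}. \tag{2.16}
$$

Now let $u$ be the solution in the corollary. Take $\vartheta(t)$ equal to $0$ near $t\le0$ and to $1$ for $t\ge1$. By finite speed of propagation, $F=(\partial_t^2+L)(\vartheta u)$ is smooth and compactly supported. For $t\ge1$,
$$
\chi u(t)=\frac1{2\pi}\int_{\operatorname{Im}\lambda=1/t}e^{-i\lambda t}\,\chi\mathcal R(\lambda)\hat F(\lambda)\,d\lambda,\qquad\hat F(\lambda)=\int e^{i\lambda t'}F(t')\,dt'.
$$
Integrate by parts once. The functions $\hat F$ and $\hat F'$ decay rapidly, so (1.2) and (2.16) give
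$$
\|\chi u(t)\|\lesssim t^{-2\delta}\log(2+t).
$$
Take $\delta$ close to $\frac12$. The same bound holds for every $\partial_t^ku$. Elliptic regularity and Sobolev embedding complete the proof. ∎

## 3. Application 1: Majumdar–Papapetrou spacetimes

Let $p_1,\dots,p_n$ be distinct points of the $z$-axis, and let $M_j>0$ and $r_j=|x-p_j|$. The Majumdar–Papapetrou metric is

$$
\mathbf g=-U^{-2}dt^2+U^2|dx|^2,\qquad U=1+\sum_{j=1}^n\frac{M_j}{r_j}. \tag{3.1}
$$

It solves the Einstein–Maxwell equations and describes $n$ extremal black holes in equilibrium. Since $\Box_{\mathbf g}=U^{-2}(\Delta-U^4\partial_t^2)$, its wave equation is (1.1) with $W=U^4$ and $H=\{p_1,\dots,p_n\}$.

**Theorem 3.1.** *For any $n\ge1$, any masses, any positions on the axis and any $m\in\mathbb Z$, the conclusions of Theorem 1.3 and Corollaries 1.4 and 1.5 hold for waves of azimuthal number $m$ on (3.1).*

The negativity of the meridian curvature for these metrics is known. It goes back to Yurtsever [27] for two holes and to Corley and Jacobson [8] for a linear array; see also [7]. We include the short computation.

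*Proof.* At infinity, $U=1+r^{-1}\sum M_j+O_2(r^{-2})$. Near $p_j$, $U=M_j/r_j+c_j+O_2(r_j)$ for a constant $c_j$. This gives Hypothesis E.

Since $U$ is harmonic,
$$
\Delta_2U=-\rho^{-1}\partial_\rho U=\sum_jM_jr_j^{-3}.
$$
By the Cauchy–Schwarz inequality,
$$
U_\rho^2+U_z^2\le\Big(\sum_jM_jr_j^{-2}\Big)^2\le(U-1)\sum_jM_jr_j^{-3}.
$$
Hence $\Delta_2\log U\ge U^{-2}\sum_jM_jr_j^{-3}>0$, which is Hypothesis C. As $H$ is finite, every $m$ is admissible. ∎

**Remark 3.2.** The dependence of the constant on $m$ cannot be removed in general. Take two equal masses $M$ at a distance between $4M/\sqrt{27}$ and $4\sqrt2M/\sqrt{27}$. Tang and Tao [22, Proposition 1.3] give quasimodes supported in a fixed compact set, with real frequencies tending to infinity and exponentially small errors. If $C_m$ were bounded, then (1.2) would hold on all of $L^2$ by orthogonality, and these quasimodes would contradict it.

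By contrast, Proposition 2.3 uses neither Hypothesis C nor the value of $m$. So on (3.1) the weighted resolvent stays bounded as $\lambda\to0$ in the upper half-plane, with no symmetry assumption on the source.

## 4. Application 2: Stationary solutions of the Einstein–Maxwell equations

We now allow rotation, arbitrary charges and nondegenerate horizons. In Weyl–Papapetrou coordinates, a stationary axisymmetric metric takes the form

$$
\mathbf g=-\frac{\rho^2}{X}dt^2+X(d\phi-\varpi\,dt)^2+\frac{e^{2\gamma}}{X}(d\rho^2+dz^2), \tag{4.1}
$$

where $X$, $\varpi$ and $\gamma$ depend on $(\rho,z)$. For axisymmetric $u$,
$$
\Box_{\mathbf g}u=Xe^{-2\gamma}(\Delta u-W\partial_t^2u),\qquad W=e^{2\gamma}/\rho^2 .
$$
The axis between two horizons may carry a conical singularity, or strut. A strut does not appear in this equation, as long as $W$ is smooth and positive there.

We recall the standard reduction of the Einstein–Maxwell equations [6, 26]. The function $\mathsf u=-\frac12\log X$, together with the twist potential $\mathsf v$ and the electromagnetic potentials $\chi,\psi$, defines a map $\Phi$ into the complex hyperbolic plane
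$$
d\mathsf u^2+e^{4\mathsf u}(d\mathsf v+\chi\,d\psi-\psi\,d\chi)^2+e^{2\mathsf u}(d\chi^2+d\psi^2).
$$
The sectional curvatures of this metric lie in $[-4,-1]$. In this section $\nabla$ is the pullback of its Levi-Civita connection. The field equations give

$$
\nabla_\rho(\rho\Phi_\rho)+\nabla_z(\rho\Phi_z)=0,\qquad\gamma_\rho=\rho(|\Phi_\rho|^2-|\Phi_z|^2),\qquad\gamma_z=2\rho\langle\Phi_\rho,\Phi_z\rangle. \tag{4.2}
$$

**Theorem 4.1.** *Let (4.1) satisfy (4.2) for $\rho>0$. Assume that $W$ extends to a smooth positive function on $\Omega$ that satisfies Hypothesis E. Then Hypothesis C holds. Consequently, the trapped light rays of zero angular momentum form a hyperbolic set in the sense of Lemma 2.5, and axisymmetric waves satisfy the conclusions of Theorem 1.3 and Corollaries 1.4 and 1.5.*

The assumptions on $W$ are the usual boundary conditions. Condition (i) is asymptotic flatness, and (ii) is the behavior at an extremal Kerr–Newman or Majumdar–Papapetrou horizon.

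To interpret (iii), write the meridian part of (4.1) as $\Gamma^2(d\xi^2+d\theta^2)$, and let $\mathcal N=\rho/\sqrt X$ be the lapse. At a regular nondegenerate horizon, $\Gamma^2\sinh^2\xi/\mathcal N^2$ is a smooth function of $(\cosh\xi,\cos\theta)$. At $\xi=0$ it equals the inverse square of the surface gravity, which is constant [6]. This is (iii).

In particular, the theorem covers the Israel–Khan solutions [15] with any number of holes, whose horizons have the form described in [13]. It also covers Weinstein's rotating charged solutions [26] whenever they satisfy these boundary conditions.

The proof rests on a differential inequality for the weighted energy density
$$
Q=\rho^2\big(|\Phi_\rho|^2+|\Phi_z|^2\big).
$$
A maximum principle for a different quantity, the Weyl conformal factor, is used in [14] to study black hole uniqueness.

**Lemma 4.2.** *Let $\Phi$ solve the first equation in (4.2), with values in a manifold of sectional curvature at most $-1$. Then, wherever $Q\ge\frac14$,*

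$$
\Delta_2Q\ge-\frac3\rho\big(|Q_\rho|+|Q_z|\big). \tag{4.3}
$$

*Proof.* Put $A=\rho\Phi_\rho$ and $B=\rho\Phi_z$, so that $Q=|A|^2+|B|^2$. Put
$$
A_1=\nabla_\rho A,\qquad B_1=\nabla_\rho B-\frac B{2\rho}.
$$
The equation and the identity $\nabla_z\Phi_\rho=\nabla_\rho\Phi_z$ give

$$
\nabla_zB=-A_1,\qquad\nabla_zA=B_1-\frac B{2\rho},\qquad\nabla_\rho B=B_1+\frac B{2\rho}. \tag{4.4}
$$

Differentiate once more, and let $\mathbf R$ be the curvature tensor of the target. Then
$$
(\nabla_\rho^2+\nabla_z^2)A=\mathbf R(\Phi_z,\Phi_\rho)B+\frac{\nabla_\rho A}\rho,\qquad
(\nabla_\rho^2+\nabla_z^2)B=\mathbf R(\Phi_\rho,\Phi_z)A+\frac{\nabla_\rho B}\rho-\frac B{\rho^2}.
$$
Pair these with $A$ and $B$ respectively. Each curvature term is at least $\rho^{-2}|A\wedge B|^2$. Using (4.4) for the first derivatives, we get

$$
\tfrac12\Delta_2Q\ge2\big(|A_1|^2+|B_1|^2\big)-\frac{|B|^2}{2\rho^2}+\frac{Q_\rho}{2\rho}+\frac{2|A\wedge B|^2}{\rho^2}. \tag{4.5}
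$$

Also by (4.4),
$$
\langle A_1,A\rangle+\langle B_1,B\rangle=\frac{Q_\rho}2-\frac{|B|^2}{2\rho},\qquad
\langle B_1,A\rangle-\langle A_1,B\rangle=\frac{Q_z}2+\frac{\langle A,B\rangle}{2\rho}.
$$
The left sides are the inner products of $(A_1,B_1)$ with $(A,B)$ and with $(-B,A)$. These two pairs are orthogonal, and each has squared length $Q$. Note that
$$
|B|^4+\langle A,B\rangle^2=Q|B|^2-|A\wedge B|^2 .
$$
Bessel's inequality therefore gives
$$
|A_1|^2+|B_1|^2\ge\frac{|B|^2}{4\rho^2}-\frac{|A\wedge B|^2}{4\rho^2Q}-\frac{|Q_\rho|+|Q_z|}{2\rho}.
$$
Substituting in (4.5), we obtain
$$
\tfrac12\Delta_2Q\ge\Big(2-\frac1{2Q}\Big)\frac{|A\wedge B|^2}{\rho^2}-\frac3{2\rho}\big(|Q_\rho|+|Q_z|\big).
$$
The first term is nonnegative when $Q\ge\frac14$. ∎

**Proof of Theorem 4.1.** By (4.2), $\gamma_\rho=(|A|^2-|B|^2)/\rho$ and $\gamma_z=2\langle A,B\rangle/\rho$. With (4.4), this gives $\Delta_2\gamma=-Q/\rho^2$. Hence

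$$
Q=1-\tfrac12\rho^2\Delta_2\log W, \tag{4.6}
$$

and Hypothesis C is the assertion that $Q<1$.

We read off the boundary values of $Q$ from (4.6). At points of the axis outside $H$, $W$ is smooth and positive, so $Q\to1$. At infinity and at the isolated points of $H$, conditions (i) and (ii) give $Q\to1$, because $\Delta_2\log r=0$.

Near a segment of $H$ we have
$$
\rho^2\Delta_2=\frac{\sinh^2\xi\,\sin^2\theta}{\sinh^2\xi+\sin^2\theta}\,(\partial_\xi^2+\partial_\theta^2),
$$
and $\log(\sinh^2\xi+\sin^2\theta)$ is harmonic in $(\xi,\theta)$. So (iii) gives, uniformly in $\theta$,

$$
Q=1-\frac{\sin^2\theta}{\sinh^2\xi+\sin^2\theta}+O(\xi^2). \tag{4.7}
$$

Thus $\limsup Q\le1$ at every boundary point of the half-plane, and at infinity.

Suppose that $Q\ge1$ at some point with $\rho>0$. Then $Q$ attains an interior maximum, of value at least $1$. By (4.3) and the strong maximum principle, the set where this maximum is attained is open. It is also closed, so $Q$ is constant, and the limit on the axis shows that $Q\equiv1$.

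By (4.7), $Q\to0$ at interior points of any segment of $H$. So $H$ consists of $n\ge1$ points. By (4.6), $\log W$ is harmonic in the full meridian plane with these points removed. By (ii), its outward flux through a small circle around each point is $-8\pi$. By (i), its flux through a large circle tends to zero. This is a contradiction.

Therefore $Q<1$, and Hypothesis C holds. The remaining assertions follow from Lemma 2.5, Theorem 1.3 and its corollaries. ∎
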